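\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\theoremstyle{remark}
\newtheorem*{claim}{Claim}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\G}{\mathbb{G}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\LL}{\mathrm{L}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\ind}{\mathcal{I}}
\newcommand{\derived}{\mathfrak{D}}
\newcommand{\norm}[1]{\lVert #1\rVert}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Conj}{Conj}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\per}{per}
\DeclareMathOperator{\Ap}{Ap}
\DeclareMathOperator{\Bad}{Bad}

\title{Conjugacy classes in $\LL^1$ full groups of flows}
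\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the closures of all conjugacy classes in the $\LL^1$ full group of a free measure-preserving $\R^d$-flow. They are governed by the distribution of the periods of a transformation and by the distribution of its asymptotic velocity, the latter being compared in the convex order. More precisely, we compute the Hausdorff distance between any two conjugacy classes.

It follows that every fiber of the index map is the closure of a single conjugacy class, and that commutators with one fixed time map are dense in the kernel. This strengthens the theorem of Le Ma\^itre and Slutsky which identifies that kernel with the topological derived subgroup. Dense diagonal conjugacy classes are obtained for tuples with prescribed indices.

The description of closures extends to simply connected nilpotent Lie groups. For amenable acting groups, the derived subgroup is still the closure of a conjugacy class, but its cosets need not be.
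\end{abstract}

\section{Introduction}

Approximate conjugacy is a very coarse relation in the group of measure-preserving transformations: by a lemma of P.~Halmos~\cite{Hal}, the conjugates of any aperiodic transformation are weakly dense. The same argument works in the full groups of ergodic actions of countable groups, which go back to H.~Dye~\cite{Dye}. Dense conjugacy classes in full groups of Polish group actions were studied by A.~Carderi and F.~Le~Ma\^itre~\cite{CLM}. The topologies of these groups do not see how far a transformation moves a small set of points.

The topology of an $\LL^1$ full group does. These groups were defined by Le~Ma\^itre~\cite{LM} in the discrete setting, and by Le~Ma\^itre and K.~Slutsky~\cite{LMS} for actions of Polish normed groups. Slutsky~\cite{Slu} recently proved that a free ergodic flow can be recovered from its $\LL^1$ full group up to a rescaling of time. The $\LL^1$ full group of a flow carries a continuous homomorphism, the index map, which records the average displacement. The central theorem of~\cite{LMS} (Theorems~1.4 and~10.1 there) states that, for free actions of $\R$, the kernel of the index map is the closure of the subgroup generated by commutators. Equivalently, every continuous homomorphism to an abelian group factors through the index.

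We show that the same is true of every continuous \emph{conjugation-invariant function}, and we deduce this from a complete description of the closures of conjugacy classes. The closest earlier result of this kind that we know is due to P.~Dowerk and Le~Ma\^itre~\cite{DLM}. They related closures of conjugacy classes of involutions, in derived $\LL^1$ full groups of ergodic graphings, to the measure of the support.

\subsection{Main results}

Fix a norm $|\cdot|$ on $\R^d$, $d\ge1$, and a free measure-preserving Borel flow $(z,x)\mapsto x+z$ of $\R^d$ on a standard probability space $(X,\mu)$. We do not assume ergodicity. The \textbf{$\LL^1$ full group} $\G$ consists of those $T\in\Aut(X,\mu)$ of the form $Tx=x+\rho_T(x)$ with $\rho_T$ integrable. It is a Polish group for the metric $d_1(S,T)=\norm{\rho_S-\rho_T}_1$. We write $\Conj(S)$ for the conjugacy class of $S$ in $\G$.

Let $\M$ be the $\sigma$-algebra of flow-invariant sets, and let $x\mapsto\mu_x$ be the ergodic decomposition. The \textbf{index} of $T\in\G$ is $\ind(T)=\E[\rho_T\mid\M]$. For $d=1$ this is the index of~\cite[Ch.~6]{LMS}. If $f:X\to\R^d$ is invariant and integrable, then $\tau_f(x)=x+f(x)$ has index $f$. We attach two more functions to $T$: its \textbf{velocity} and its \textbf{period},
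\[
v_T(x)=\lim_{n\to\infty}\frac{\rho_{T^n}(x)}{n},\qquad
\per_T(x)=\#\{T^nx:n\in\Z\}\in\{1,2,\dots,\infty\}.
\]
The index is the mean velocity: $\ind(T)=\E[v_T\mid\M]$.

\begin{theorem}\label{thm:fibers}
Every fiber of the index map is the closure of a single conjugacy class. The class of $S\in\G$ is dense in its fiber if and only if $S$ is aperiodic and $v_S=\ind(S)$. In particular, for any non-zero $z\in\R^d$,
\[
\ker\ind=\overline{\{U\tau_zU^{-1}\tau_z^{-1}:U\in\ker\ind\}}.
\]
\end{theorem}

For $d=1$, the last formula contains the theorem of Le~Ma\^itre and Slutsky. It shows that products of commutators are not needed, and that one entry of the commutator can be fixed to be the time-one map. Our proof does not rely on their theorem, and uses neither the Hopf decomposition nor the order of the line.

To compare arbitrary elements $S,T\in\G$, set
\[
\Delta(S,T)=\int_X\ \sup_\varphi\int_X\bigl(\varphi(v_S)-\varphi(v_T)\bigr)\,d\mu_x\ d\mu(x),
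\]
where $\varphi$ ranges over the convex $1$-Lipschitz functions $\R^d\to\R$. Thus $\Delta(S,T)=0$ means that, on almost every ergodic component, the law of $v_S$ is dominated by the law of $v_T$ in the \textbf{convex order}. The supremum is the dual form of the barycentric transport cost of N.~Gozlan, C.~Roberto, P.-M.~Samson and P.~Tetali~\cite{GRST}. We also consider the following condition on the pair $(S,T)$:
\begin{equation}\tag{P}\label{P}
\begin{gathered}
\mu(\per_S\in F\mid\M)\le\mu(\per_T\in F\mid\M)\\
\text{for every finite set $F$ of positive integers closed under taking divisors.}
\end{gathered}
\end{equation}
It holds automatically when $S$ is aperiodic. Our main result is an exact formula.

\begin{theorem}\label{thm:main}
For all $S,T\in\G$,
\[
\sup_{T'\in\Conj(T)}\dist\bigl(T',\Conj(S)\bigr)=
\begin{cases}
\Delta(S,T)&\text{if $(S,T)$ satisfies \eqref{P}},\\
+\infty&\text{otherwise}.
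\end{cases}
\]
In particular, $T\in\overline{\Conj(S)}$ if and only if \eqref{P} holds and $\Delta(S,T)=0$.
\end{theorem}

Exchanging $S$ and $T$ gives the Hausdorff distance between the two classes. Their closures coincide exactly when the velocities and the periods of $S$ and $T$ have the same laws on almost every ergodic component. Taking $T=\mathrm{id}$, we see that the least norm of a conjugate of $S$, in the sense of the infimum, is $\norm{v_S}_1$.

The first assertion of Theorem~\ref{thm:fibers} has a version for tuples.

\begin{theorem}\label{thm:tuples}
For any $k\ge1$ and any invariant integrable $f_1,\dots,f_k:X\to\R^d$, the action of $\ker\ind$ on $\ind^{-1}(f_1)\times\dots\times\ind^{-1}(f_k)$ by simultaneous conjugation has a dense $G_\delta$ set of points with dense orbit.
\end{theorem}

Finally, we examine other acting groups; the notation is explained in Section~\ref{sec:prelim}.

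\begin{theorem}\label{thm:other}
Let $G$ be a non-discrete locally compact Polish normed group acting freely on $(X,\mu)$ by measure-preserving transformations, and let $\G$ be the $\LL^1$ full group of the action.
\begin{enumerate}
\item Suppose that $G$ is a simply connected nilpotent Lie group with a Riemannian norm, and compute velocities in $G/[G,G]$. Then $T\in\overline{\Conj(S)}$ if and only if \eqref{P} holds and $\Delta(S,T)=0$.
\item If $G$ is amenable, then the topological derived subgroup $\derived(\G)$ is the closure of a single conjugacy class of $\G$.
\item If $G$ is the amenable group $(\Z/2\Z\wr\Z)\times\R/\Z$, normed by the word length plus the distance on the circle, then some coset of $\derived(\G)$ contains no dense conjugacy class.
\end{enumerate}
\end{theorem}

\subsection{Preliminaries}\label{sec:prelim}

Sections~\ref{sec:ext} and~\ref{sec:avg} are written for a free measure-preserving Borel action of any non-discrete locally compact Polish group $G$ with a compatible norm $\norm{\cdot}$. Null sets are neglected. We put $\rho(x,gx)=g$ and $D(x,gx)=\norm g$, with $D=+\infty$ between distinct orbits, and $\rho_T(x)=\rho(x,Tx)$. The group $\G$ consists of the $T\in\Aut(X,\mu)$ for which $\norm T_1=\int D(x,Tx)\,d\mu$ is finite. It is Polish for $d_1(S,T)=\int D(Sx,Tx)\,d\mu=\norm{ST^{-1}}_1$ by~\cite[Thm.~2.10]{LMS}. We fix a countable dense subgroup $\Gamma\le G$. Up to null sets, $\M$ is the algebra of $\Gamma$-invariant sets.

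We also fix a continuous homomorphism $g\mapsto\bar g$ from $G$ to $\R^d$ with $|\bar g|\le\norm g$. For flows it is the identity. Let $\M_T\supseteq\M$ be the algebra of $T$-invariant sets. By Birkhoff's theorem, the limits
\[
v_T=\lim_n\frac{\bar\rho_{T^n}}n=\E[\bar\rho_T\mid\M_T],\qquad
\ell_T=\lim_n\frac1n\sum_{k<n}\norm{\rho_T\circ T^k}=\E\bigl[\norm{\rho_T}\bigm|\M_T\bigr]
\]
exist almost surely and in $\LL^1$. The velocity vanishes at periodic points. The cocycle identity gives $v_{USU^{-1}}\circ U=v_S$ for $U\in\G$, and periods transform in the same way. Since $U$ preserves invariant sets, $\Delta(S,T)$ and \eqref{P} depend only on the conjugacy classes of $S$ and $T$.

A \textbf{test family} is an $\M$-measurable family $\varphi=(\varphi_x)_{x\in X}$ of convex $1$-Lipschitz functions on $\R^d$ such that $\varphi_x(0)$ is integrable. For $w:X\to\R^d$, we abbreviate $x\mapsto\varphi_x(w(x))$ to $\varphi(w)$. The supremum in the definition of $\Delta$ can be taken over a countable set of functions, so
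\begin{equation}\label{eq:delta}
\Delta(S,T)=\sup_{\varphi\text{ test family}}\int\bigl(\varphi(v_S)-\varphi(v_T)\bigr)\,d\mu.
\end{equation}
Jensen's inequality shows that for every test family, every $S'\in\Conj(S)$ and every $n\ge1$,
\begin{equation}\label{eq:jensen}
\int\varphi(v_S)\,d\mu=\int\varphi(v_{S'})\,d\mu\le\int\varphi(\bar\rho_{S'^n}/n)\,d\mu.
\end{equation}

\section{Extensions of the phase space}\label{sec:ext}

The transformations that we need are easiest to describe with the help of extra randomness. In this section we show that such randomness can be absorbed into the orbits at an arbitrarily small cost. We then use this to bound the distance to a conjugacy class.

\subsection{Realizing transformations of an extension}

An \textbf{extension} is a measure-preserving map $p:(Y,\nu)\to(X,\mu)$ defined on a standard probability space. Call a Borel map from $X$ to a standard Borel space \textbf{discrete} if it takes countably many values on each orbit.

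For every $\epsilon>0$, there is a discrete map $\xi_\epsilon$ such that $\xi_\epsilon(x)=\xi_\epsilon(x')$ implies $D(x,x')<\epsilon$. Indeed, take a cross-section $\mathcal C$ and a Borel map $\pi:X\to\mathcal C$ with $\pi(x)\in Gx$ (see~\cite[App.~E]{LMS}). Partition $G$ into countably many Borel cells of diameter less than $\epsilon$ for the metric $\norm{hg^{-1}}$. Let $\xi_\epsilon(x)$ consist of $\pi(x)$ and the cell of $\rho(\pi(x),x)$.

\begin{lemma}\label{lem:iso}
For any extension $p:Y\to X$ and any discrete map $\xi$, there is an isomorphism of measure spaces $\Psi:Y\to X$ such that $\xi\circ\Psi=\xi\circ p$.
\end{lemma}

\begin{proof}
Disintegrate $\mu$ over $\xi$, and let $A$ be the set of atoms of the conditional measures. It meets every orbit in a countable set. If $\lambda$ is a probability measure on $G$ equivalent to the Haar measure, then $\lambda$ is atomless, and freeness gives $\mu(A)=\int\lambda(\{g:gx\in A\})\,d\mu(x)=0$. So the conditional measures of $\mu$ are atomless. The conditional measures of $\nu$ over $\xi\circ p$ project onto them, and are therefore atomless too. Both $(X,\mu)$ and $(Y,\nu)$ are thus isomorphic, over the base $\xi_*\mu$, to the product of the base with $[0,1]$ (see~\cite[App.~D]{LMS}).
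\end{proof}

A \textbf{lift} along $p$ is a transformation $R\in\Aut(Y,\nu)$ with $\int D(py,pRy)\,d\nu<\infty$. Its cocycle is $\rho_R(y)=\rho(py,pRy)$, and its velocity $v_R$ is the conditional expectation of $\bar\rho_R$ given the $R$-invariant sets.

\begin{lemma}\label{lem:realize}
Let $p:Y\to X$ be an extension, $T_1,\dots,T_k\in\G$, and $\epsilon>0$. There is an isomorphism $\Psi:Y\to X$ such that $D(\Psi y,py)<\epsilon$ and $D(T_i\Psi y,T_ipy)<\epsilon$ for all $y$ and $i$. For any lift $R$, the transformation $R^\Psi=\Psi R\Psi^{-1}$ then belongs to $\G$ and satisfies
\[
v_{R^\Psi}\circ\Psi=v_R,\qquad\per_{R^\Psi}\circ\Psi=\per_R,\qquad
d_1(R^\Psi,T_i)\le\int D(pRy,T_ipy)\,d\nu+2\epsilon.
\]
Moreover, $h\circ\Psi=h\circ p$ for every $G$-invariant function $h$.
\end{lemma}

\begin{proof}
Apply Lemma~\ref{lem:iso} to $\xi=(\xi_\epsilon,\xi_\epsilon\circ T_1,\dots,\xi_\epsilon\circ T_k)$. The function $b(y)=\bar\rho(py,\Psi y)$ is bounded, and $\bar\rho_{R^\Psi}\circ\Psi=\bar\rho_R+b\circ R-b$. This gives the equality of velocities. The estimate on $d_1$ is the triangle inequality, and the other assertions are immediate.
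\end{proof}

The next lemma is an adaptation of Halmos's tower argument~\cite{Hal}.

\begin{lemma}\label{lem:compare}
Let $S,T\in\G$, let $p,q:Y\to X$ be two extensions with $\int D(py,qy)\,d\nu<\infty$, and let $R\in\Aut(Y,\nu)$ satisfy $p\circ R=S\circ p$ and $\per_R=\per_S\circ p$. Then
\[
\dist(T,\Conj(S))\le\int D(qRy,Tqy)\,d\nu.
\]
\end{lemma}

\begin{proof}
Fix $\epsilon>0$. Choose a set $B$ that meets each finite $S$-orbit exactly once, meets each infinite $S$-orbit, and satisfies $\mu(B\cap\{\per_S=\infty\})<\epsilon$. Let $h$ be the return time to $B$. For $x\in B$, let $\xi(x)$ consist of $\per_S(x)$, $h(x)$ and the values $\xi_\epsilon(S^ix)$, $0\le i<h(x)$. Outside of $B$, let $\xi$ take one additional value. Lemma~\ref{lem:iso} provides an isomorphism $\Theta$ with $\xi\circ\Theta=\xi\circ p$, and we set
\[
\Psi(R^iy)=S^i\Theta y\qquad\text{for }y\in p^{-1}(B),\ 0\le i<h(py).
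\]
This is an isomorphism $Y\to X$ such that $D(\Psi y,py)<\epsilon$ for all $y$. The transformation $R'=\Psi^{-1}S\Psi$ agrees with $R$ below the top levels of the tower. It also agrees with $R$ on the top levels over finite orbits, because the periods match. Hence $E=\{R'\ne R\}$ has measure less than $\epsilon$.

Let $\Phi$ be given by Lemma~\ref{lem:realize} for $q$, $T$ and $\epsilon$, and put $u(y)=D(py,qy)$. Since $D(\Psi y,\Phi y)\le u(y)+2\epsilon$, the transformation $U=\Phi\Psi^{-1}$ belongs to $\G$, and
\[
d_1(USU^{-1},T)=\int D(\Phi R'y,T\Phi y)\,d\nu\le\int D(qR'y,Tqy)\,d\nu+2\epsilon.
\]
Outside of $E$, the last integrand is $D(qRy,Tqy)$. On $E$, it is at most
\[
u(R'y)+\norm{\rho_S(\Psi y)}+u(y)+\norm{\rho_T(qy)}+2\epsilon.
\]
The first four terms are integrable, with distributions that do not depend on $\epsilon$. Their integrals over $E$ therefore tend to $0$ with $\epsilon$.
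\end{proof}

\subsection{Conjugation along orbit segments}

Let $\Ap(S)=\{\per_S=\infty\}$, and let $\Bad(S,T)$ be the set of $x\notin\Ap(S)$ such that $T^{\per_S(x)}x\ne x$.

\begin{proposition}\label{prop:key}
For all $S,T\in\G$, with $N$ running through the factorials,
\[
\dist(T,\Conj(S))\le\liminf_N\frac1N\int_{\Ap(S)}D(S^Nx,T^Nx)\,d\mu+\int_{\Bad(S,T)}\ell_T\,d\mu.
\]
\end{proposition}

\begin{proof}
We cut the orbits of $S$ into segments at random, and replace each segment either by a segment of a $T$-orbit or by a single repeated point.

Fix $N$. Put $n(x)=N$ on $\Ap(S)$ and $n(x)=\per_S(x)$ elsewhere. Let $Y$ consist of the triples $y=(x,i,j)$ with $0\le i<n(x)$ and $0\le j<N$. Under $\nu$, the point $x$ has law $\mu$, and given $x$, the integers $i$ and $j$ are independent and uniform. Set
\[
p(y)=x,\qquad R(x,i,j)=(Sx,\ i+1\bmod n(x),\ j).
\]
Then $p\circ R=S\circ p$ and $\per_R=\per_S\circ p$. Let $r(y)$ be the remainder of $i$ modulo $N$, and let $s(y)=S^{-r(y)}x$. The points with $r=0$ cut each $R$-orbit into blocks of length at most $N$, and $s$ is constant on each block. Since $n$ is $S$-invariant, the map $(x,i,j)\mapsto(s,i,j)$ preserves $\nu$.

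Let $Z_N$ be the union of $\Ap(S)$ with the set of $x\notin\Bad(S,T)$ whose $S$-period is finite and divides $N$. Define
\[
q(y)=\begin{cases}T^{r}s&\text{if }s\in Z_N,\\ T^{j}s&\text{otherwise}.\end{cases}
\]
Given $s$, the point $q(y)$ always has the same law as $T^js$. Indeed, if $s$ is aperiodic, then $r$ is uniform in $[0,N)$. If $s\in Z_N$ has period $n$, then $r$ is uniform in $[0,n)$, $T^ns=s$, and $n$ divides $N$. Thus $q$ is measure-preserving. Also,
\[
D(py,qy)\le\sum_{k<N}\bigl(\norm{\rho_S(S^ks)}+\norm{\rho_T(T^ks)}\bigr)
\]
is integrable. So Lemma~\ref{lem:compare} applies, and it remains to integrate $c(y)=D(qRy,Tqy)$. Write $\ell_N=\frac1N\sum_{k<N}\norm{\rho_T\circ T^k}$ and $E_N=\{N<\per_S<\infty\}$.

If $s$ is aperiodic, then $c(y)=0$ unless $r=N-1$, in which case $c(y)=D(S^Ns,T^Ns)$. These points contribute $\frac1N\int_{\Ap(S)}D(S^Nx,T^Nx)\,d\mu$. If $s\in Z_N$ is periodic, then $c(y)=0$.

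If $s\notin Z_N$, we use $c(y)\le\norm{\rho_T(T^js)}+D(qy,qRy)$. The first term contributes $\int_{X\setminus Z_N}\ell_N\,d\mu$. The second vanishes unless $s\in E_N$ and $y$ is the last point of its block. In that case, with $s'=s(Ry)$,
\[
D(qy,qRy)\le N\ell_N(s)+D(s,s')+N\ell_N(s').
\]
A cycle of length $n>N$ has $\lceil n/N\rceil\le2n/N$ blocks. Being the first or the last point of a block depends only on $n$ and $i$. Hence each outer term contributes at most $2\int_{E_N}\ell_N\,d\mu$. By the triangle inequality along the block, the middle term contributes at most $\int_{E_N}\norm{\rho_S}\,d\mu$. Altogether,
\[
\int c\,d\nu\le\frac1N\int_{\Ap(S)}D(S^Nx,T^Nx)\,d\mu+\int_{X\setminus Z_N}\ell_N\,d\mu+\int_{E_N}\bigl(4\ell_N+\norm{\rho_S}\bigr)\,d\mu.
\]
Along the factorials, $\ell_N\to\ell_T$ in $\LL^1$, the sets $X\setminus Z_N$ decrease to $\Bad(S,T)$, and the sets $E_N$ decrease to $\varnothing$.
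\end{proof}

A first consequence is an analogue of the formula of J.~Bochi and A.~Navas~\cite{BN} for the drift of a cocycle of isometries.

\begin{corollary}
For every $S\in\G$, one has $\inf_{U\in\G}\norm{USU^{-1}}_1=\lim_n\norm{S^n}_1/n$.
\end{corollary}

\begin{proof}
One inequality is Proposition~\ref{prop:key} with $T=\mathrm{id}$. The other follows from the estimate $\norm{S^n}_1\le n\norm{USU^{-1}}_1+2\norm U_1$.
\end{proof}

\section{Averaging of velocities}\label{sec:avg}

For flows, Proposition~\ref{prop:key} is useful when the velocities and the periods of $S$ and $T$ match pointwise. We now arrange this by conjugating $S$ and perturbing $T$. The perturbation lets an orbit switch from time to time between different orbits of $T$, which averages their velocities.

\subsection{Rearrangements and random perturbations}

\begin{lemma}\label{lem:rearrange}
Let $\alpha,\beta$ be measurable maps from $X$ to a finite set $A$ such that $\mu(\alpha=a\mid\M)=\mu(\beta=a\mid\M)$ for all $a$. For any $\delta>0$, there is $U\in\G$ with $\mu(\beta\circ U\ne\alpha)<\delta$.
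\end{lemma}

\begin{proof}
Sets with the same conditional measure are matched by an element of the pseudo full group of $\Gamma$~\cite[Lem.~F.9]{LMS}. So there is $U_0$ in the full group of $\Gamma$ with $\beta\circ U_0=\alpha$. Let $U_1$ be its restriction to $\{\norm{\rho_{U_0}}\le r\}$, where $r$ is so large that this set has measure greater than $1-\delta$. As $\mu$ is finite, almost every maximal $U_1$-chain that has an endpoint is finite. Extend $U_1$ by sending the last point of each finite chain to its first point. The result $U$ preserves $\mu$, and $\norm U_1\le2r$.
\end{proof}

Given functions $c_a$, $a\in A$, and a map $\beta:X\to A$, we write $c_\beta$ for $x\mapsto c_{\beta(x)}(x)$.

\begin{lemma}\label{lem:average}
Let $T\in\G$, and let $\kappa_a:X\to[0,1]$, $a\in A$, be finitely many $T$-invariant functions with sum $1$. Let $A_0\subseteq A$ be a set of positive integers such that $T^n=\mathrm{id}$ on $\{\kappa_n>0\}$ for $n\in A_0$. Put
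\[
m_a=\E[\kappa_a\mid\M],\qquad c_a=\E[\kappa_av_T\mid\M]/m_a,
\]
with $c_a=0$ where $m_a=0$. For any $\epsilon>0$, there are $T'\in\G$ and $\beta:X\to A$ such that
\begin{enumerate}
\item $d_1(T,T')<\epsilon$ and $\norm{v_{T'}-c_\beta}_1<\epsilon$;
\item $\mu(\beta=a\mid\M)=m_a$ for all $a\in A$;
\item $T'^n=\mathrm{id}$ on $\{\beta=n\}$ for all $n\in A_0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Fix $0<\eta<1$ and a symmetric probability measure $\sigma$ on $\Gamma$ that charges every point and has $\int\norm\gamma\,d\sigma<\infty$. Consider the following Markov chain of Metropolis type on $X\times A$. If $a\in A_0$, it moves from $(x,a)$ to $(Tx,a)$. If $a\notin A_0$, it does so with probability $1-\eta$. With probability $\eta$, it instead draws $\gamma$ according to $\sigma$, and then either moves to $(\gamma x,a)$, with probability $\kappa_a(\gamma x)$, or stays at $(x,a)$.

The measure $\sum_a\kappa_a\mu\times\delta_a$ is stationary. For the first kind of step, this is the $T$-invariance of $\kappa_a$. The second kind is reversible, because
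\begin{equation}\label{eq:reversible}
\kappa_a(x)\kappa_a(\gamma x)\,d\mu(x)\,d\sigma(\gamma)\quad\text{is invariant under}\quad(x,\gamma)\mapsto(\gamma x,\gamma^{-1}).
\end{equation}
Let $(Y,\nu)$ be the space of two-sided stationary paths, $R$ the shift, and $p:Y\to X$ the position at time $0$. The label $a$ is constant along each path. The map $p$ is an extension, and $R$ is a lift with
\[
\int D(pRy,Tpy)\,d\nu\le\eta\Bigl(\norm T_1+\int\norm\gamma\,d\sigma\Bigr).
\]
On paths with label $n\in A_0$, we have $R^n=\mathrm{id}$ and $v_R=0=c_n$.

Consider a label $a\notin A_0$. A bounded $R$-invariant function is measurable with respect to both the past and the future, which are independent given the present. On paths with label $a$, it is therefore of the form $h\circ p$. Invariance forces $h(\gamma x)=h(x)$ for all $\gamma\in\Gamma$ and almost all $x$ with $\kappa_a(x)\kappa_a(\gamma x)>0$. So $h$ agrees on $\{\kappa_a>0\}$ with an $\M$-measurable function. Conversely, all such functions give $R$-invariant ones.

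Thus $v_R$ is the mean step given the label and $p^{-1}(\M)$. By~\eqref{eq:reversible}, steps of the second kind have mean zero over every invariant set. Since $\kappa_a$ is $T$-invariant, we obtain
\[
v_R=(1-\eta)\,\frac{\E[\kappa_a\bar\rho_T\mid\M]}{m_a}\circ p=(1-\eta)\,c_a\circ p
\]
on paths with label $a$. Take $\eta$ small, apply Lemma~\ref{lem:realize} with a small parameter, and let $T'=R^\Psi$ and $\beta(x)$ be the label of $\Psi^{-1}x$.
\end{proof}

\subsection{Matching velocities and periods}

The weights $\kappa_a$ will be found by the duality argument that underlies V.~Strassen's theorem on the convex order~\cite{Str} and its quantitative form in~\cite{GRST}. We need it over all ergodic components at once, so we give the details.

\begin{proposition}\label{prop:match}
If $(S,T)$ satisfies \eqref{P}, then there are $S_n\in\Conj(S)$ and $T_n\to T$ in $\G$ such that
\[
\limsup_n\norm{v_{S_n}-v_{T_n}}_1\le\Delta(S,T)\qquad\text{and}\qquad\int_{\Bad(S_n,T_n)}\ell_{T_n}\,d\mu\to0.
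\]
\end{proposition}

\begin{proof}
Fix $\epsilon>0$, and pick $k$ with $\mu(k<\per_S<\infty)<\epsilon$. Let $A_0=\{1,\dots,k\}$. Choose a finite set $A=A_0\sqcup A_1$ with $A_1\neq\varnothing$, a map $\alpha:X\to A$, and vectors $w_a\in\R^d$ such that
\[
\{\alpha=n\}=\{\per_S=n\}\ \text{ and }\ w_n=0\ \text{ for }n\in A_0,\qquad\norm{v_S-w_\alpha}_1<\epsilon.
\]
Put $m_a=\mu(\alpha=a\mid\M)$.

We first define $\kappa_n$ for $n\in A_0$. Let $t_j=\mu(\per_T=j\mid\M)$. By \eqref{P}, for any $F_0\subseteq A_0$, the sum $\sum_{n\in F_0}m_n$ is at most the sum of the $t_j$ over all divisors $j$ of elements of $F_0$. The fractional version of Hall's marriage theorem then gives numbers $r_{jn}\ge0$, $j,n\le k$, which vanish unless $j$ divides $n$ and satisfy
\[
\sum_jr_{jn}=m_n,\qquad\sum_nr_{jn}\le t_j.
\]
Taking the solution of least Euclidean norm makes them $\M$-measurable. Set $\kappa_n=r_{jn}/t_j$ on $\{\per_T=j\}$ for $j\le k$, and $\kappa_n=0$ elsewhere. These functions are $T$-invariant, $\E[\kappa_n\mid\M]=m_n$, and $T^n=\mathrm{id}$ on $\{\kappa_n>0\}$. Also, $\kappa_*=1-\sum_{n\in A_0}\kappa_n$ is non-negative.

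Let $K$ be the set of tuples $\kappa=(\kappa_a)_{a\in A_1}$ of non-negative $T$-invariant functions with sum $\kappa_*$. It is convex and weak$^*$ compact. Consider $\M$-measurable maps $\theta_a$ from $X$ to the unit ball of the dual of $\R^d$, and bounded $\M$-measurable real functions $b_a$, for $a\in A_1$. Set
\[
L(\kappa;\theta,b)=\sum_{a\in A_1}\int\Bigl(m_a\bigl(\theta_a(w_a)+b_a\bigr)-\kappa_a\bigl(\theta_a(v_T)+b_a\bigr)\Bigr)\,d\mu.
\]
For fixed $(\theta,b)$, the functions $\varphi_x(v)=\max_a\bigl(\theta_a(x)(v)+b_a(x)\bigr)$ form a test family. Let $\kappa\in K$ put all of the weight $\kappa_*$ on the first label for which $\theta_a(v_T)+b_a$ is maximal. Then
\[
L(\kappa;\theta,b)\le\sum_{a\in A_1}\int m_a\varphi(w_a)\,d\mu-\int\kappa_*\varphi(v_T)\,d\mu
=\int\bigl(\varphi(w_\alpha)-\varphi(v_T)\bigr)\,d\mu\le\Delta(S,T)+\epsilon.
\]
The equality holds because $\int m_n\varphi(w_n)\,d\mu=\int\kappa_n\varphi(0)\,d\mu=\int\kappa_n\varphi(v_T)\,d\mu$ for $n\in A_0$. The last inequality is~\eqref{eq:delta}.

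The function $L$ is affine in each of $\kappa$ and $(\theta,b)$, and continuous in $\kappa$. By the minimax theorem~\cite{Fan}, a single $\kappa\in K$ satisfies $L(\kappa;\theta,b)\le\Delta(S,T)+\epsilon$ for all $(\theta,b)$. Since $b$ is arbitrary, $\E[\kappa_a\mid\M]=m_a$ for all $a$. Taking the supremum over $\theta$, we get, in the notation of Lemma~\ref{lem:average},
\[
\norm{w_\alpha-c_\alpha}_1=\sum_{a\in A_1}\bigl\lVert m_aw_a-\E[\kappa_av_T\mid\M]\bigr\rVert_1\le\Delta(S,T)+\epsilon.
\]

Let $T'$ and $\beta$ be given by Lemma~\ref{lem:average}. By Lemma~\ref{lem:rearrange}, there is $U\in\G$ such that $\beta\circ U=\alpha$ outside a set of measure $\delta<\epsilon$. The functions $c_a$ are invariant, so $c_\beta\circ U=c_\alpha$ outside this set. Hence $\norm{c_\beta\circ U-c_\alpha}_1<\epsilon$ if $\delta$ is small enough. For $S'=USU^{-1}$, we conclude that
\[
\norm{v_{S'}-v_{T'}}_1=\norm{v_S-v_{T'}\circ U}_1\le\Delta(S,T)+4\epsilon.
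\]
Finally, $U^{-1}\Bad(S',T')$ is contained in $\{k<\per_S<\infty\}\cup\{\beta\circ U\ne\alpha\}$. So the function $f=\mu(\Bad(S',T')\mid\M_{T'})$ satisfies $0\le f\le1$ and $\int f\,d\mu<2\epsilon$. Therefore
\[
\int_{\Bad(S',T')}\ell_{T'}\,d\mu=\int f\,\norm{\rho_{T'}}\,d\mu\le\epsilon+\int f\,\norm{\rho_T}\,d\mu,
\]
which tends to $0$ with $\epsilon$.
\end{proof}

\section{Distances between conjugacy classes for flows}

From now until Section~\ref{sec:other}, the acting group is $\R^d$. The three propositions below prove the formula of Theorem~\ref{thm:main}. The last assertion of that theorem follows, since $\overline{\Conj(S)}$ is invariant under conjugation.

\begin{proposition}\label{prop:upper}
If $(S,T)$ satisfies \eqref{P}, then $\dist(T',\Conj(S))\le\Delta(S,T)$ for all $T'\in\Conj(T)$.
\end{proposition}

\begin{proof}
The hypothesis and the bound are conjugation-invariant, so we may take $T'=T$. Let $S_n,T_n$ be as in Proposition~\ref{prop:match}. As $N\to\infty$,
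\[
\frac1ND(S_n^Nx,T_n^Nx)=\frac1N\bigl|\rho_{S_n^N}(x)-\rho_{T_n^N}(x)\bigr|\longrightarrow|v_{S_n}(x)-v_{T_n}(x)|
\]
in $\LL^1$. Proposition~\ref{prop:key} now gives $\limsup_n\dist(T_n,\Conj(S))\le\Delta(S,T)$, and $T_n\to T$.
\end{proof}

\begin{proposition}
For all $S,T\in\G$, one has $\sup_{T'\in\Conj(T)}\dist(T',\Conj(S))\ge\Delta(S,T)$.
\end{proposition}

\begin{proof}
We find an element of $\overline{\Conj(T)}$ whose orbits are almost straight. Equip $Y=X\times X$ with $\nu=\int\mu_{x'}\times\delta_{x'}\,d\mu(x')$, and set
\[
p(x,x')=x,\qquad R(x,x')=(x+v_T(x'),x').
\]
Then $R$ is a lift with $\rho_R(x,x')=v_R(x,x')=v_T(x')$. Let $T'=R^\Psi$ be given by Lemma~\ref{lem:realize}, so that $|\rho_{T'}-v_{T'}|<2\epsilon$. The velocities of $T'$ and $T$ have the same law on almost every ergodic component, whence $\Delta(T,T')=0$. Moreover, $R$ fixes $(x,x')$ whenever $x'$ is $T$-periodic, so $(T,T')$ satisfies \eqref{P}. By Proposition~\ref{prop:upper}, $T'\in\overline{\Conj(T)}$.

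For any $S'\in\Conj(S)$ and any test family $\varphi$, inequality~\eqref{eq:jensen} gives
\[
\int\varphi(v_S)\,d\mu\le\int\varphi(\rho_{S'})\,d\mu\le\int\varphi(v_T)\,d\mu+2\epsilon+d_1(S',T').
\]
Thus $\dist(T',\Conj(S))\ge\Delta(S,T)-2\epsilon$ by~\eqref{eq:delta}.
\end{proof}

\begin{proposition}
If \eqref{P} fails for $(S,T)$, then $\sup_{T'\in\Conj(T)}\dist(T',\Conj(S))=+\infty$.
\end{proposition}

\begin{proof}
There are a finite set $F$ closed under taking divisors and an invariant set $Z$ such that
\[
\gamma=\mu(Z\cap\{\per_S\in F\})-\mu(Z\cap\{\per_T\in F\})>0.
\]
Let $m=\max F$, and fix $k\ge m$ with $3m/k<\gamma$. Choose a set $B$ that meets each finite $T$-orbit exactly once, meets each infinite one, and satisfies $\mu(B\cap\Ap(T))<1/k$. Let $n(x)=\min(\per_T(x),k+1)$, and let $i(x)$ be the least $i\ge0$ with $T^{-i}x\in B$. The map
\[
\beta(x)=\bigl(n(x),\ i(x)\bmod n(x)\bigr)
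\]
takes values in a finite set $A$. Write $(n,i)+1=(n,i+1\bmod n)$. Then $\beta\circ T=\beta+1$ outside a set of measure $2/k$.

\begin{claim}
For every $C>0$, there is $U\in\G$ such that $\beta'=\beta\circ U^{-1}$ satisfies $\mu(\beta'\circ Q\ne\beta')<1/k$ for all $Q\in\G$ with $\norm Q_1\le C$.
\end{claim}

To prove the claim, let $M_rf(x)$ be the average of $f(x+z)$ over the ball $|z|\le r$. If $0\le f\le1$, comparing the volumes of balls gives $|M_rf(x+z)-M_rf(x)|\le d|z|/r$. Consequently,
\begin{equation}\label{eq:spread}
\norm{f\circ Q-f}_1\le2\norm{f-M_rf}_1+dC/r\qquad\text{whenever }\norm Q_1\le C.
\end{equation}
Fix $r$ with $|A|\,dC/r<1/(2k)$.

By~\cite[Lem.~5.1]{LMS}, the orbit equivalence relation is an increasing union of the relations associated with tessellations. In particular, there are Borel maps $\pi_j:X\to X$ with $\pi_j(x)\in x+\R^d$ such that $\mu(\{x:\pi_j(x+z)\ne\pi_j(x)\})\to0$ for each $z$. Orbits are null for every invariant probability measure, so the law of $\pi_j$ under $\mu_x$ is atomless. Identify $X$ with $[0,1]$ as a Borel space. The function $\chi_j(x)=\mu_x(\{y:\pi_j(y)\le\pi_j(x)\})$ depends only on $\pi_j(x)$, and is uniformly distributed on each ergodic component. Cut $[0,1]$ into consecutive intervals of lengths $\mu_x(\beta=a)$, $a\in A$, and let $\alpha_j(x)$ be the label of the interval containing $\chi_j(x)$.

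Then $\alpha_j$ has the same conditional law as $\beta$. Since it depends only on $\pi_j$, dominated convergence shows that $\norm{f-M_rf}_1\to0$ as $j\to\infty$ for the indicators $f$ of its level sets. Fix a large $j$, and use Lemma~\ref{lem:rearrange} to find $U$ such that $\beta'=\beta\circ U^{-1}$ agrees with $\alpha_j$ outside a set of very small measure. The indicators of the level sets of $\beta'$ then satisfy $\norm{f-M_rf}_1<1/(4k|A|)$. Summing~\eqref{eq:spread} over them proves the claim.

Let $T'=UTU^{-1}$, and suppose that some $S'\in\Conj(S)$ has $d_1(S',T')\le C$. The claim, applied to $Q=S'T'^{-1}$, shows that $\beta'\circ S'=\beta'+1$ outside a set of measure $3/k$. So outside a set of measure $3m/k$, we have $\beta'(S'^jx)=\beta'(x)+j$ for all $j\le m$. If such a point $x$ has $\per_{S'}(x)\in F$, then the first coordinate $n$ of $\beta'(x)$ divides $\per_{S'}(x)$. Hence $n\in F$, so $n\le k$ and $\per_{T'}(x)=n\in F$. This yields $\gamma\le3m/k$, a contradiction. Therefore $\dist(T',\Conj(S))\ge C$.
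\end{proof}

\section{Conclusions}

We now deduce the results on the index map, and then turn to other acting groups.

\subsection{Fibers of the index map}

The cocycle identity shows that $\ind$ is a continuous homomorphism, so its fibers are closed and invariant under conjugation.

\begin{proof}[Proof of Theorem~\ref{thm:fibers}]
Let $f$ be invariant and integrable. Apply Lemma~\ref{lem:realize} to the lift $(x,t)\mapsto(x+f(x),t+\sqrt2)$ on $X\times\R/\Z$. This gives an aperiodic $S_0\in\G$ with $v_{S_0}=f$.

Suppose that $S$ is aperiodic with $v_S=f$, and that $\ind(T)=f$. Then \eqref{P} holds. Since $\E[v_T\mid\M]=f$, Jensen's inequality gives $\Delta(S,T)=0$. So $T\in\overline{\Conj(S)}$ by Theorem~\ref{thm:main}. Conversely, suppose that $\Conj(S)$ is dense in $\ind^{-1}(f)$, so that its closure contains $S_0$. Then \eqref{P} forces $S$ to be aperiodic. The test family $\varphi_x(v)=|v-f(x)|$ shows that $\norm{v_S-f}_1\le\Delta(S,S_0)=0$.

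For $z\ne0$, the time map $\tau_z$ is aperiodic and has velocity $z$. Its conjugates are thus dense in $\ind^{-1}(z)=(\ker\ind)\tau_z$. Finally, $\tau_{\ind(U)}$ commutes with $\tau_z$, so any conjugating element $U$ can be replaced with $U\tau_{\ind(U)}^{-1}\in\ker\ind$.
\end{proof}

\subsection{Diagonal conjugacy classes}

By Theorem~\ref{thm:fibers}, $\ker\ind=\derived(\G)$. By~\cite[Thm.~1.1]{LMS}, this group is topologically generated by involutions.

\begin{proof}[Proof of Theorem~\ref{thm:tuples}]
By the Baire category theorem, it suffices to show that any non-empty open subset $O$ of the product of the fibers can be conjugated by an element of $\ker\ind$ so as to meet any other one, $O'$. Pick $(S_i)\in O$ and $(T_i)\in O'$ of the form $S_i=P_i\tau_{f_i}$ and $T_i=Q_i\tau_{f_i}$, where $P_i$ and $Q_i$ are products of involutions of $\G$.

Let $Y=X\times\{u\in\R^d:|u|\le r\}$ carry the product of $\mu$ with the normalized Lebesgue measure. The maps $p(x,u)=x$ and $q(x,u)=x+u$ are extensions, and they are exchanged by the measure-preserving involution $\iota(x,u)=(x+u,-u)$. For an involution $J\in\G$, define a measure-preserving involution of $Y$ by
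\[
J^p(x,u)=\begin{cases}(Jx,\,u-\rho_J(x))&\text{if }|u-\rho_J(x)|\le r,\\(x,u)&\text{otherwise}.\end{cases}
\]
It satisfies $q\circ J^p=q$. Also, $p\circ J^p=J\circ p$ outside a set whose measure tends to $0$ as $r\to\infty$. The involution $J^q=\iota J^p\iota$ has the same properties with $p$ and $q$ exchanged. The map $\tilde\tau_i(x,u)=(x+f_i(x),u)$ projects to $\tau_{f_i}$ under both $p$ and $q$.

Define $P_i^p$ and $Q_i^q$ letter by letter, and set $R_i=P_i^pQ_i^q\tilde\tau_i$. Outside a set whose measure tends to $0$, we have $p\circ R_i=S_i\circ p$ and $q\circ R_i=T_i\circ q$. Both $D(py,pR_iy)$ and $D(qy,qR_iy)$ are bounded by a sum of a fixed number of functions, each distributed as $|f_i|$ or as $|\rho_J|$ for one of the letters $J$. By uniform integrability,
\[
\int D(pR_iy,S_ipy)\,d\nu\to0\quad\text{and}\quad\int D(qR_iy,T_iqy)\,d\nu\to0\qquad\text{as }r\to\infty.
\]

Let $\Psi$ and $\Phi$ be given by Lemma~\ref{lem:realize} for $p$, $(S_i)$ and for $q$, $(T_i)$, respectively, with parameter $\epsilon$. Then $R_i^\Psi\to S_i$ and $R_i^\Phi\to T_i$ as $r\to\infty$ and $\epsilon\to0$. The element $R_i^\Psi$ is a product of involutions and of $\tilde\tau_i^\Psi$, so it has index $f_i$. The transformation $U=\Phi\Psi^{-1}\in\G$ conjugates $R_i^\Psi$ to $R_i^\Phi$. Its cocycle at $\Psi(x,u)$ is within $2\epsilon$ of $u$, and $u$ is centered and independent of $x$. Hence $|\ind(U)|\le2\epsilon$. For large $r$ and small $\epsilon$, continuity of the group operations shows that $\tau_{\ind(U)}^{-1}U\in\ker\ind$ conjugates $(R_i^\Psi)\in O$ into $O'$.
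\end{proof}

\subsection{Other acting groups}\label{sec:other}

Let $G$ be a simply connected nilpotent Lie group of step $s$, identified with its Lie algebra. Write the latter as $V_1\oplus\dots\oplus V_s$, where $V_j$ is a complement of the $(j+1)$-st term of the lower central series in the $j$-th. Identify $V_1$ with $G/[G,G]=\R^d$. Let $\delta_t$ multiply $V_j$ by $t^j$, and put $\langle g\rangle=\max_j|g_j|^{1/j}$. We use two standard facts, for which see~\cite{Gui,Bre}:
\begin{itemize}
\item there is $C$ such that $C^{-1}\langle g\rangle-C\le\norm g\le C\langle g\rangle+C$ for all $g$;
\item as $n\to\infty$, $\delta_{1/n}(\delta_ng\cdot\delta_nh)$ converges locally uniformly to $g*h$, where $*$ is the group law given by the Baker--Campbell--Hausdorff formula for the associated graded Lie algebra.
\end{itemize}
Laws of large numbers like the one in the next proof are known for cocycles into finitely generated nilpotent groups; see M.~Cantrell~\cite{Can}.

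\begin{lemma}\label{lem:nilp}
There is $C'$ such that for all $S,T\in\G$,
\[
\limsup_n\frac{d_1(S^n,T^n)}n\le C'\,\norm{v_S-v_T}_1^{1/s}\bigl(\norm{v_S}_1+\norm{v_T}_1\bigr)^{1-1/s}.
\]
\end{lemma}

\begin{proof}
We first show that $\delta_{1/n}\rho_{T^n}(x)\to v=v_T(x)$ almost surely. Fix $m$, and split the first $n$ steps of the orbit into $m$ consecutive blocks of length $n/m+O(1)$, so that $\rho_{T^n}(x)=b_m\cdots b_1$. By Birkhoff's theorem, $\bar b_i/n\to v/m$ and $\limsup_n\norm{b_i}/n\le\ell_T(x)/m$. So the sequence $\delta_{1/n}\rho_{T^n}(x)$ is bounded, and each of its limit points has the form $c_m*\dots*c_1$ with $c_i=v/m+O(m^{-2})$.

Write $c_i=(v/m)*e_i$ with $e_i=O(m^{-2})$. Moving the $e_i$ to the right conjugates them by elements of the compact set $[-1,1]v$. Hence $c_m*\dots*c_1=v+O(1/m)$. As $m$ is arbitrary, the only limit point is $v$.

It follows that $\limsup_nD(S^nx,T^nx)/n\le C\langle v_T(x)*(-v_S(x))\rangle$. For $v,w\in V_1$, the $V_j$-component of $v*(-w)$ is a homogeneous polynomial of degree $j$ that vanishes when $v=w$. Thus $\langle v*(-w)\rangle$ is at most a constant multiple of $|v-w|^{1/s}(|v|+|w|)^{1-1/s}$. The functions $D(S^nx,T^nx)/n$ are dominated by ergodic averages, and so are uniformly integrable. We conclude by Fatou's lemma and H\"older's inequality.
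\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:other}]
(1) If \eqref{P} holds and $\Delta(S,T)=0$, take $S_n,T_n$ from Proposition~\ref{prop:match}. Proposition~\ref{prop:key} and Lemma~\ref{lem:nilp} give $\dist(T_n,\Conj(S))\to0$, so $T\in\overline{\Conj(S)}$.

Conversely, let $S_n\in\Conj(S)$ converge to $T$. Then $S_n^j\to T^j$ for every $j$. By~\eqref{eq:jensen}, $\int\varphi(v_S)\,d\mu\le\int\varphi(\bar\rho_{T^j}/j)\,d\mu$ for every test family. Letting $j\to\infty$ gives $\Delta(S,T)=0$. If $F$ is finite and closed under taking divisors, then $\{\per_T\in F\}$ is the zero set of $\min_{j\in F}D(x,T^jx)$. This function is the limit in measure of the corresponding functions for $S_n$. Hence $\mu(Z\cap\{\per_S\in F\})\le\mu(Z\cap\{\per_T\in F\})$ for all $Z\in\M$, which is \eqref{P}.

(2) All periodic elements of $\G$ belong to $\derived(\G)$, and they are dense in it when $G$ is amenable~\cite[Cor.~3.16 and~5.4]{LMS}. A periodic $T$ is the limit of the transformations it induces on the sets $\{\per_T\le n\}$, so elements of finite order are dense as well.

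Apply Lemma~\ref{lem:realize}, with $\epsilon=1$, to the lift $(x,t)\mapsto(x,t+\sqrt2)$ on $X\times\R/\Z$. We get an aperiodic $S\in\G$ with $D(x,S^nx)<2$ for all $n$. By Rokhlin's lemma, $S$ is a uniform limit of periodic elements of its own full group. These move points by less than $2$, so they converge to $S$ in $\G$, and $S\in\derived(\G)$. If $T$ has finite order, then $d_1(S^N,T^N)\le2$ for large factorials $N$. Proposition~\ref{prop:key} gives $T\in\overline{\Conj(S)}$. Hence $\overline{\Conj(S)}=\derived(\G)$.

(3) Let $a$ and $t$ be the lamp and the shift generating $\Z/2\Z\wr\Z$, viewed also as elements of $\G$. Since $a$ is an involution, $t$ and $at$ lie in the same coset of $\derived(\G)$. Write $g\in G$ as $\omega t^{h(g)}z$, where $\omega$ is a lamp configuration and $z\in\R/\Z$. Let $\lambda_0(g)$ be the number of lit lamps in $\omega$. Let $\lambda_1=\lambda_0\circ\theta$, where $\theta$ is the automorphism that fixes $a$ and the circle and sends $t$ to $at$.

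Both $\lambda_i$ are symmetric, subadditive and bounded by the norm, and $\lambda_0(t)=\lambda_1(at)=0$. The element $(at)^n$ has exactly $|n|$ lit lamps, so $\lambda_0+\lambda_1\ge|h|$. The limits
\[
L_i(S)=\lim_n\frac1n\int\lambda_i(\rho_{S^n})\,d\mu
\]
are therefore invariant under conjugation in $\G$, and satisfy
\[
L_i(S)\le\int\lambda_i(\rho_S)\,d\mu,\qquad L_0(S)+L_1(S)\ge\int h(\rho_S)\,d\mu.
\]
Suppose that $S$ and $S'$ are conjugate, with $d_1(S,t)\le\epsilon$ and $d_1(S',at)\le\epsilon$. Then
\[
1-\epsilon\le\int h(\rho_S)\,d\mu\le L_0(S)+L_1(S')\le2\epsilon,
\]
so $\epsilon\ge1/3$. No conjugacy class is dense in the coset of $t$.
\end{proof}

We do not know where the boundary between the first and the third item of Theorem~\ref{thm:other} lies.

\begin{question}
Let a connected amenable Lie group act freely on $(X,\mu)$, preserving the measure. Does every coset of $\derived(\G)$ contain a dense conjugacy class?
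\end{question}

\end{document}
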